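\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\iso}{\cong}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $h_1$-local cohomology of the motivic Steenrod algebra]
{A short calculation of the $h_1$-local cohomology of the motivic Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillou and Isaksen showed that the cohomology of the motivic Steenrod algebra
over $\C$ becomes a polynomial algebra when $h_1$ is inverted. We give a short
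proof that needs no vanishing line and no spectral sequence. An explicit map
from the cobar complex to a small differential algebra is an $h_1$-local
quasi-isomorphism, and the cohomology of its target can be read off by hand.
\end{abstract}

\maketitle

\section{Introduction}

In stable motivic homotopy theory over $\C$, no power of the Hopf map $\eta$
vanishes. The same is true of the class $h_1$ that detects $\eta$ in the
cohomology $\Ext_A$ of the mod 2 motivic Steenrod algebra $A$. Although $\Ext_A$
is very complicated, it becomes simple once $h_1$ is inverted.

\begin{thm}[{\cite[Theorem 1.1]{GI}}]\label{thm:main}
There is an isomorphism of algebras
\[
\Ext_A[h_1^{-1}] \iso \F_2[h_1^{\pm 1}][v_1^4, v_2, v_3, \ldots],
\]
in which:
\begin{enumerate}
\item $v_1^4$ has stem $8$, Adams filtration $4$, and weight $4$.
\item $v_n$ has stem $2^{n+1}-2$, Adams filtration $1$, and weight $2^n-1$.
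\end{enumerate}
\end{thm}

We know of two earlier proofs. Guillou and Isaksen start from a vanishing line
of Adams \cite{Ad61} and adjoin the generators $\tau_n$ of the dual Steenrod
algebra one at a time. Each step is a localized Cartan--Eilenberg spectral
sequence, and the key differential $d_3(v_1^2) = \tau h_1^3$ is checked by a
separate cobar calculation. Andrews and Miller \cite{AM} also use a localized
Cartan--Eilenberg spectral sequence. They find its input from a localization
theorem (compare \cite{Miller}), which they deduce from the vanishing theorem of
\cite{Ad66}.

The purpose of this note is to obtain Theorem~\ref{thm:main} directly from the
coproduct formula. Let $N$ be the subcomodule
$\F_2[\tau][\xi_1^2, \xi_2, \xi_3, \ldots]$ of the dual Steenrod algebra. There
are three steps.
\begin{enumerate}
\item
The quotient $N/\F_2[\tau]$ is built from copies of the cofiber of $h_1$. So $N$
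and $\F_2[\tau]$ have the same $h_1$-local cohomology.
\item
The cohomology of $N$ is that of a differential algebra $K$ on generators
$h_1, v_0, v_1, \ldots$. It differs from a polynomial algebra with zero
differential only in the formulas
\[
v_1 v_0 + v_0 v_1 = \tau h_1^2, \qquad d(v_1) = h_1 v_0.
\]
\item
The Leibniz rule gives $d(v_1^2) = \tau h_1^3$. Hence inverting $h_1$ kills
$v_0$ and $\tau$, and leaves the polynomial algebra of Theorem~\ref{thm:main}.
\end{enumerate}
Only standard homological algebra is quoted, and no question of convergence
arises. The isomorphism also comes with a formula on cocycles
(Corollary~\ref{cor:formula}).

Several ingredients are borrowed. Step (1) is modeled on \cite[Section 4]{AM},
where a cokernel of the same kind is shown to be $\Sq^1$-acyclic. Cutting an
acyclic module into two-cell pieces is a device from \cite{Ad66}, used
motivically in \cite[Section 7]{GIline}. Our observation is that this device
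already suffices, with no vanishing theorem, because localized $\Ext$ of
comodules commutes with unions. Step (2) uses a twisted tensor product
\cite{Brown}, in the manner of Priddy's Koszul resolutions \cite{Priddy}. The
two differentials in $K$ are the ones found in \cite{GI}.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and lists the facts that we quote.
Sections \ref{sec:N}, \ref{sec:K}, and \ref{sec:local} carry out steps (1), (2),
and (3) respectively.

\section{Background}\label{sec:background}

Our conventions are these:
\begin{enumerate}
\item $\bM_2 = \F_2[\tau]$ is the mod 2 motivic cohomology of $\C$ \cite{V1}.
Tensor products are taken over $\bM_2$.
\item $A_{*,*}$ is the $\bM_2$-linear dual of $A$, and $\epsilon$ is its counit.
\item A comodule is a bigraded right $A_{*,*}$-comodule. Coproducts and
coactions are written $a \mapsto \sum a' \otimes a''$.
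\item $\Ext_A(M)$ is the comodule $\Ext$ from $\bM_2$ to $M$, so that
$\Ext_A = \Ext_A(\bM_2)$.
\item Degrees in $\Ext$ are written $(s,f,w)$, for stem, Adams filtration, and
weight. The element $\tau$ has degree $(0,0,-1)$.
\end{enumerate}

\begin{thm}[Voevodsky \cite{V2,V3}]
The Hopf algebra $A_{*,*}$ is
\[
\bM_2[\tau_0, \tau_1, \ldots, \xi_1, \xi_2, \ldots]/(\tau_i^2 + \tau \xi_{i+1}),
\]
with $\tau_i$ in bidegree $(2^{i+1}-1, 2^i-1)$ and $\xi_i$ in bidegree
$(2^{i+1}-2, 2^i-1)$. With $\xi_0 = 1$, its coproduct is
\[
\Delta(\xi_k) = \sum_{i=0}^k \xi_{k-i}^{2^i} \otimes \xi_i, \qquad
\Delta(\tau_k) = \tau_k \otimes 1 + \sum_{i=0}^k \xi_{k-i}^{2^i} \otimes \tau_i.
\]
\end{thm}

\subsection{$\Ext$ groups}

See \cite[Appendix A1.2]{Ravenel} for the following standard material. The cobar
complex $\Omega$ is the tensor algebra on the free $\bM_2$-module
$A_{*,*}/\bM_2$, with $d[a] = \sum [a'|a'']$. Its cohomology is the commutative
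ring $\Ext_A$, and $h_1$ is the class of $[\xi_1]$.

\begin{enumerate}
\item[(E1)]
$\Ext_A(M)$ is the cohomology of the right $\Omega$-module $M \otimes \Omega$,
where
\[
d(y \otimes \omega) = \sum y' \otimes [y''] \omega + y \otimes d\omega.
\]
Consequently, $\Ext_A(-)[h_1^{-1}]$ turns short exact sequences into long exact
sequences, and it commutes with increasing unions.
\item[(E2)]
Any resolution of $M$ by extended comodules $V^f \otimes A_{*,*}$ computes
$\Ext_A(M)$ as the cohomology of its primitives $V^*$. A map of two such
resolutions that is the identity on $M$ is a quasi-isomorphism on primitives.
One such resolution is $(M \otimes \Omega) \otimes A_{*,*}$, with augmentation
$y \mapsto \sum y' \otimes 1 \otimes y''$ and differential
\begin{equation}\label{eq:cobar}
\partial(z \otimes a) = dz \otimes a + \sum z[a'] \otimes a''.
\end{equation}
\end{enumerate}

We will meet the following Koszul complex twice.

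\begin{lemma}\label{lem:Koszul}
Let $\Lambda$ be a commutative $\F_2$-algebra. Consider the free
$\Lambda[y_1, y_2, \ldots]$-module on the squarefree monomials $m$ in
$x_1, x_2, \ldots$, with the linear differential
$m \mapsto \sum_{x_i \mid m} y_i \cdot m/x_i$. Its homology is $\Lambda \cdot 1$.
\end{lemma}

\begin{proof}
For one pair of variables, the differential matches $y^j x$ with $y^{j+1}$, so
the complex is the sum of $\Lambda \cdot 1$ and a contractible complex. Now take
finite tensor products over $\Lambda$, and then their union.
\end{proof}

\section{The comodule $N$}\label{sec:N}

\begin{defn}
Let $N$ be the subalgebra $\bM_2[\xi_1^2, \xi_2, \xi_3, \ldots]$ of $A_{*,*}$.
\end{defn}

All left factors in the coproducts of $\xi_1^2, \xi_2, \xi_3, \ldots$ belong to
$N$, so $N$ is a subcomodule.

\begin{prop}\label{prop:N}
The inclusion of $\bM_2$ in $N$ induces an isomorphism
\[
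\Ext_A[h_1^{-1}] \rtarr \Ext_A(N)[h_1^{-1}].
\]
\end{prop}

\begin{proof}
Grade $N_0 = \F_2[\xi_1^2, \xi_2, \xi_3, \ldots]$ by weight. The only monomials
in the $\xi_i$ of weight less than $2$ are $1$ and $\xi_1$. So for $y$ in $N_0$
of weight $w$, we can write
\begin{equation}\label{eq:delta}
\Delta(y) = y \otimes 1 + \delta y \otimes \xi_1 +
(\text{terms with left factor in $N_0$ of weight} \leq w-2).
\end{equation}
Since $\Delta$ is multiplicative, $\delta$ is a derivation of $N_0$. It
satisfies $\delta(\xi_k^2) = 0$ and $\delta(\xi_{k+1}) = \xi_k^2$ for $k \geq 1$.
Thus $(N_0, \delta)$ is the complex of Lemma~\ref{lem:Koszul}, with
$\Lambda = \F_2$, $x_k = \xi_{k+1}$, and $y_k = \xi_k^2$.

It follows that $N_0/\F_2$ is acyclic. It is finite dimensional in each weight,
so it has a homogeneous basis
\[
e_1,\ \delta e_1,\ e_2,\ \delta e_2,\ \ldots
\]
in which the weights $w_j$ of the $e_j$ are non-decreasing. Let $F_j$ be the
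$\bM_2$-span in $N/\bM_2$ of the first $j$ pairs. Every basis element of weight
at most $w_j - 2$ lies in $F_{j-1}$. By \eqref{eq:delta}, $F_j$ is therefore a
subcomodule, and the coaction on $F_j/F_{j-1}$ is
\[
e_j \mapsto e_j \otimes 1 + \delta e_j \otimes \xi_1, \qquad
\delta e_j \mapsto \delta e_j \otimes 1.
\]
So $F_j/F_{j-1}$ is an extension of two shifted copies of $\bM_2$, and the
connecting homomorphism is multiplication by $h_1$. Hence
$\Ext_A(F_j/F_{j-1})[h_1^{-1}]$ is zero. By (E1), the same is true with $F_j$ in
place of $F_j/F_{j-1}$, and then with their union $N/\bM_2$. The long exact
sequence for $\bM_2 \subset N$ completes the proof.
\end{proof}

\section{The cohomology of $N$}\label{sec:K}

In this section we replace the complex $N \otimes \Omega$ by a much smaller one.

\begin{defn}
Let $R = \bM_2[h_1, v_0, v_2, v_3, \ldots]$. Let $K$ be obtained from $R$ by
adjoining an element $v_1$ that commutes with $\tau, h_1, v_2, v_3, \ldots$ and
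satisfies
\[
v_1 v_0 + v_0 v_1 = \tau h_1^2.
\]
Give $h_1$ degree $(1,1,1)$ and $v_n$ degree $(2^{n+1}-2, 1, 2^n-1)$. Let $d$ be
the derivation of $K$ with $d(R) = 0$ and $d(v_1) = h_1 v_0$.
\end{defn}

In other words, $K$ is the ring of differential polynomials over $R$ for the
derivation $\tau h_1^2 \, \partial/\partial v_0$. In particular, the powers of
$v_1$ are a basis of $K$ as a left $R$-module. The derivation $d$ respects the
relations because $h_1 v_0$ commutes with $R$. Its square is a derivation that
vanishes on generators, so $d^2 = 0$.

Let $X = \{\xi_1, \tau_0, \tau_1, \ldots\}$. Then $A_{*,*}$ has an $\bM_2$-basis
of products $nm$, where $n$ is a monomial in $\xi_1^2, \xi_2, \xi_3, \ldots$ and
$m$ is a squarefree monomial in $X$.

\begin{defn}
Let $\theta \colon A_{*,*} \to K$ be the $\bM_2$-linear map that sends $\xi_1$
to $h_1$, sends each $\tau_i$ to $v_i$, and sends all other basis elements to
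zero.
\end{defn}

\begin{lemma}\label{lem:theta}
\mbox{}
\begin{enumerate}
\item For a basis element $nm$,
\[
(\theta \otimes 1)\Delta(nm) =
\sum_{x \in X,\ x \mid m} \theta(x) \otimes n \frac{m}{x}
\ + \ h_1 \otimes n \tau_0 \frac{m}{\tau_1},
\]
where the last term is present only if $\tau_1$ divides $m$.
\item $d\theta(a) = \sum \theta(a') \theta(a'')$ for all $a$ in $A_{*,*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $I = (\xi_1^2, \xi_2, \xi_3, \ldots)$ is spanned by the basis elements
with $n \neq 1$, so $\theta(I) = 0$. Modulo $I \otimes A_{*,*}$, we have
$\Delta(n) \equiv 1 \otimes n$, and all elements of $X$ are primitive except that
$\Delta(\tau_1)$ has the extra term $\xi_1 \otimes \tau_0$. Therefore
\[
\Delta(nm) \equiv \sum_{m = m_1 m_2} m_1 \otimes n m_2
+ \sum_{m = \tau_1 m_1 m_2} \xi_1 m_1 \otimes n \tau_0 m_2.
\]
Part (1) follows, since $\theta(m_1)$ vanishes unless $m_1$ is in $X$, and
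$\theta(\xi_1 m_1)$ vanishes unless $m_1 = 1$.

For part (2), apply $\theta$ to the right factors in part (1) and multiply.
Everything vanishes if $n \neq 1$, so let $n = 1$. The sum over $x$ contributes
only when $m$ is a product $xy$ of two elements of $X$. It then gives
$\theta(x)\theta(y) + \theta(y)\theta(x)$, which is $\tau h_1^2$ for
$m = \tau_0 \tau_1$ and zero otherwise. The last term gives $h_1 v_0$ for
$m = \tau_1$, gives $h_1 \theta(\tau_0^2) = \tau h_1^2$ for $m = \tau_0 \tau_1$,
and gives zero otherwise. The total is $h_1 v_0$ for $m = \tau_1$ and zero
otherwise, which is $d\theta(m)$.
\end{proof}

Part (2) says that
\[
\phi \colon \Omega \rtarr K, \qquad
[a_1 | \cdots | a_f] \mapsto \theta(a_1) \cdots \theta(a_f),
\]
is a map of differential algebras. Because $\theta(N) = 0$, it extends to a chain
map of right $\Omega$-modules
\[
\psi \colon N \otimes \Omega \rtarr K, \qquad
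n \otimes \omega \mapsto \epsilon(n) \phi(\omega).
\]

\begin{prop}\label{prop:K}
The map $\psi$ induces an isomorphism $\Ext_A(N) \iso H(K)$.
\end{prop}

\begin{proof}
In imitation of \eqref{eq:cobar}, define a map of extended comodules on
$K \otimes A_{*,*}$ by
\[
\partial(u \otimes a) = du \otimes a + \sum u \, \theta(a') \otimes a''.
\]
Lemma~\ref{lem:theta}(2) shows that $\partial^2 = 0$. The map $\psi \otimes 1$
from the cobar resolution of $N$ to $K \otimes A_{*,*}$ commutes with $\partial$,
and it carries the augmentation to $n \mapsto 1 \otimes n$. By (E2), it is enough
to prove that $K \otimes A_{*,*}$ is a resolution of $1 \otimes N$.

For a monomial $r$ of $R$, say that $r v_1^j \otimes nm$ has height $j+1$ if
$\tau_1$ divides $m$, and height $j$ if not. Let $G_p$ be the span of the
elements of height at most $p$. The differential $d$ lowers height. So does the
last term in Lemma~\ref{lem:theta}(1), and so does the correction that arises
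from moving $v_0$ past $v_1$. Hence, modulo terms of lower height,
\[
\partial(r v_1^j \otimes nm) \equiv
\sum_{x \in X,\ x \mid m} \theta(x) \, r v_1^j \otimes n \frac{m}{x},
\]
where the generators of $K$ may be treated as commuting. This identifies
$\bigoplus_p G_p/G_{p-1}$ with the complex of Lemma~\ref{lem:Koszul}, for
$\Lambda = N$ and the pairs of variables $x$ and $\theta(x)$. Thus
$G_0/(1 \otimes N)$ is acyclic, as is $G_p/G_{p-1}$ for $p \geq 1$. By induction
each $G_p/(1 \otimes N)$ is acyclic, and so is their union.
\end{proof}

\begin{rmk}
The following explains the choice of $K$, but is not used in the proof. The
quotient $A_{*,*}/I$ is dual to $A(1) \otimes E(Q_2, Q_3, \ldots)$, and $K$ is
the Koszul dual of this algebra. The formulas $d(v_1) = h_1 v_0$ and
$v_1 v_0 + v_0 v_1 = \tau h_1^2$ are dual to $Q_1 = [Q_0, \Sq^2]$ and
$\Sq^2 \Sq^2 = \tau Q_0 Q_1$. So Proposition~\ref{prop:K} does the work of a
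change of rings together with the calculation of $\Ext_{A(1)}$ in \cite{IS}. A
similar quotient, with $A(2)$ and one exterior generator, appears in
\cite{Isaksen}.
\end{rmk}

\section{The $h_1$-local cohomology of $A$}\label{sec:local}

\begin{lemma}\label{lem:HK}
$H(K)[h_1^{-1}]$ is the polynomial algebra
$\F_2[h_1^{\pm 1}][v_1^4, v_2, v_3, \ldots]$.
\end{lemma}

\begin{proof}
The element $v_1^2$ is central, since its commutator with $v_0$ is
$2 \tau h_1^2 v_1 = 0$. By the Leibniz rule,
\[
d(v_1) = h_1 v_0, \qquad d(v_1^2) = \tau h_1^3, \qquad
d(v_1^3) = \tau h_1^3 \cdot v_1 + h_1 v_0 \cdot v_1^2, \qquad d(v_1^4) = 0.
\]
So $S = R[h_1^{-1}][v_1^4]$ is a commutative ring of cycles, and $K[h_1^{-1}]$ is
the complex of free left $S$-modules
\[
S\{v_1^3\} \rtarr S\{v_1, v_1^2\} \rtarr S\{1\}.
\]
This is the Koszul complex of the regular sequence $h_1 v_0$, $\tau h_1^3$ in
$S$. Its cohomology ring is therefore $S/(v_0, \tau)$.
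\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring map induced by $\phi$ is the composition of $\Ext_A$-module maps
\[
\Ext_A \rtarr \Ext_A(N) \xrightarrow{\ \psi\ } H(K).
\]
Propositions \ref{prop:N} and \ref{prop:K} show that it becomes an isomorphism
when $h_1$ is inverted, and Lemma~\ref{lem:HK} identifies the target. The
generators have the stated degrees because $\phi$ preserves degrees.
\end{proof}

\subsection{The localization map}

The proof also describes the map from $\Ext_A$ to $\Ext_A[h_1^{-1}]$.

\begin{cor}\label{cor:formula}
Write a cocycle of $\Omega$ in terms of the monomial basis of $A_{*,*}$, and set
$\tau = 0$. Replace each entry $\xi_1$ by $h_1$, each entry $\tau_n$ with
$n \geq 1$ by $v_n$, and every other entry by zero, and multiply the entries. The
resulting polynomial lies in $\F_2[h_1, v_1^4, v_2, v_3, \ldots]$, and it is the
$h_1$-localization of the class of the cocycle.
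\end{cor}

\begin{proof}
The recipe is $\phi$ followed by the projection from $K$ to
\[
K/(\tau, v_0) = \F_2[h_1, v_1, v_2, \ldots],
\]
which has zero differential. By Lemma~\ref{lem:HK}, this projection induces the
inclusion of $\F_2[h_1^{\pm 1}][v_1^4, v_2, v_3, \ldots]$ on $h_1$-local
cohomology.
\end{proof}

\end{document}
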